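\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[body={5.5in,8in}, top=1.5in,left=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sy}{{\mathcal S_n}}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A direct proof of unique continuation]{A direct proof of unique continuation for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{unique continuation, fully nonlinear elliptic equation, harmonic approximation}
\subjclass[2020]{35B60}

\begin{abstract}
We give a short proof of the strong unique continuation theorem of Armstrong and Silvestre for viscosity solutions of fully nonlinear, uniformly elliptic equations. Instead of showing that the solution is smooth and linearizing the equation, we compare the solution with harmonic functions. This removes the need for Savin's regularity theorem, the boundary Harnack inequality, Schauder estimates, and unique continuation for equations with variable coefficients. The nonlinearity only has to be $C^{1,\sigma}$ at the origin for some $\sigma>0$, rather than $C^{1,1}$ near it.
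\end{abstract}

\maketitle

\section{Introduction}

This note concerns viscosity solutions of the uniformly elliptic equation
\begin{equation}\label{Feq}
F(D^2u,Du,u)=0,
\end{equation}
where $F(0,0,0)=0$. Armstrong and Silvestre \cite{AS} proved that \eqref{Feq} has the \emph{strong unique continuation} property if $F$ is $C^{1,1}$ near the origin: in a connected domain, only the zero solution has a zero of infinite order. Our purpose is to derive their theorem from the basic interior theory of viscosity solutions and elementary facts about harmonic functions.

Solutions of \eqref{Feq} are in general only $C^{1,\alpha}$, whereas the classical linear theory asks for Lipschitz coefficients, and so for three derivatives of $u$. In \cite{AS} these derivatives are produced near suitable points by the boundary Harnack inequality, Savin's theorem on small solutions \cite{S} and Schauder estimates. The proof then ends with the linear unique continuation theorem, which rests on Carleman estimates or on the frequency formula of \cite{GL}. We use none of these four results, and we never need $u$ to be twice differentiable.

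\medskip

Let $\Sy$ be the space of real symmetric matrices of order $n$. Our assumptions on $F:\Sy\times\R^n\times\R\to\R$ are as follows.
\begin{enumerate}
\item[(F1)] There are constants $0<\lambda\le\Lambda$ and $\gamma,\eta\ge0$ such that
\[
F(M,p,z)-F(M',p',z')\le \Mp(M-M')+\gamma|p-p'|+\eta|z-z'|
\]
for all values of the arguments, where $\Mp(M):=\sup_{\lambda I\le A\le\Lambda I}\tr(AM)$.
\item[(F2)] $F(0,0,0)=0$.
\item[(F3)] There are a linear function $\ell$ and an exponent $0<\sigma\le1$ such that $|F(\xi)-\ell(\xi)|\le C|\xi|^{1+\sigma}$ for all $\xi=(M,p,z)$ near the origin.
\end{enumerate}
Up to the values of $\lambda$ and $\Lambda$, (F1) is the ellipticity and Lipschitz hypothesis of \cite{AS}. The $C^{1,1}$ hypothesis of that paper implies (F3) with $\sigma=1$. As in \cite{AS}, we say that $u$ \emph{vanishes of infinite order at} $x_0$ if there is an $\ep>0$ such that
\begin{equation}\label{van}
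\int_{B(x_0,r)}|u|^\ep\,dx=O(r^\beta)\quad\text{as } r\to0,\quad\text{for every }\beta>0.
\end{equation}

\begin{thm}\label{main}
Let $F$ satisfy {\rm(F1)--(F3)}, let $\Omega\subseteq\R^n$ be open and connected, and let $u\in C(\Omega)$ be a viscosity solution of \eqref{Feq} in $\Omega$. If $u$ vanishes of infinite order at a point of $\Omega$, then $u\equiv0$.
\end{thm}

The theorem of \cite{AS} was extended to operators depending on $x$ by Banerjee \cite{B} and to parabolic equations by Banerjee and Garofalo \cite{BG}; we do not consider those settings. All earlier proofs known to us pass through higher regularity and the linear theory. The case $\sigma<1$ of Theorem~\ref{main} takes no extra work and appears to be new. Linearizing a $C^{1,\sigma}$ equation gives only H\"older coefficients, for which unique continuation can fail \cite{P}.

\medskip

The idea of the proof is that, by the maximum principle, a solution of size $m$ lies within $m^{1+\kappa}$ of a harmonic function, for some $\kappa>0$. Its $L^2$ norms on concentric balls are therefore log-convex up to a superlinear error. Near a zero of infinite order the errors are summable, and this forces $u$ to vanish in a ball. To see that $u$ again vanishes of infinite order on the boundary of such a ball, we blow up twice. The first blow-up uses that a supersolution has no convex corner, and the second that a nonzero harmonic function cannot vanish in half of a ball.

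Several ingredients are borrowed. Touching the boundary of the zero set with a ball, and working there with the derivatives of $u$, is the strategy of \cite{AS}. Our first blow-up is a qualitative substitute for Krylov's boundary estimate \cite{K}; a blow-up with the same scaling is used in \cite{BG}, after an appeal to boundary regularity. The comparison with a harmonic replacement follows Caffarelli's approximation method (see \cite[Lemma 7.9]{CC}), and adding a variable to remove lower-order terms is familiar from the study of eigenfunctions. The works closest in spirit to our iteration are those of Ferreri, Spolaor and Velichkov \cite{FSV}, who absorb superlinear errors in Almgren's frequency formula for variational problems, and of Jeznach \cite{J}, who controls the frequency for rough linear equations by comparison with smoother ones across thin annuli.

\medskip

Like the theorem of \cite{AS}, ours says nothing about the Pucci equations, which are not differentiable at the origin.

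\medskip

Section 2 collects what we need about viscosity solutions and harmonic functions, and Section 3 contains the proof of Theorem~\ref{main}.

\section{Preliminaries}

We use the stability of viscosity inequalities under locally uniform limits, and the strong maximum principle: a solution of $\Mp(D^2v)\ge0$ in a connected open set is constant if it attains its maximum there \cite[Propositions 2.9 and 4.9]{CC}. The only other facts we take from the nonlinear theory are the following standard ones, which are also the starting point of \cite{AS}.

\begin{prop}\label{basic}
Let $F$ satisfy {\rm(F1)} and {\rm(F2)}, and let $u$ solve \eqref{Feq} in $\Omega$. There are $\alpha\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda,\gamma,\eta$, such that $u\in C^{1,\alpha}_{\mathrm{loc}}(\Omega)$ and
\begin{equation}\label{c1a}
r\sup_{B(x,r)}|Du|+r^{1+\alpha}[Du]_{C^\alpha(B(x,r))}\le C\sup_{B(x,2r)}|u|
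\end{equation}
whenever $r\le1$ and $\overline B(x,2r)\subseteq\Omega$. For every $e\in\R^n$, the derivative $u_e:=e\cdot Du$ satisfies, in the viscosity sense,
\begin{equation}\label{der}
\Mp(D^2u_e)+\gamma|Du_e|+\eta|u_e|\ge0\quad\text{in }\Omega.
\end{equation}
\end{prop}

See \cite[Chapter 5]{CC} for $F=F(M)$, and \cite{T} for \eqref{c1a} with lower-order terms. Inequality \eqref{der} is the limit of the same inequality for difference quotients of $u$, which follows from (F1) and the theorem on sums \cite[Theorem 3.2]{CIL}.

It follows from \eqref{c1a} that, for $\ep>0$, $r\le1$ and $\overline B(x,r)\subseteq\Omega$,
\begin{equation}\label{mean}
|u(x)|+r|Du(x)|\le C_\ep\Big(r^{-n}\int_{B(x,r)}|u|^\ep\Big)^{1/\ep}.
\end{equation}
Indeed, let $y\in B(x,r)$ maximize $(r-|y-x|)^{n}|u(y)|^\ep$, and put $\rho:=r-|y-x|$. Then $|u|\le2^{n/\ep}|u(y)|$ in $B(y,\rho/2)$, so \eqref{c1a} gives $|u|\ge|u(y)|/2$ in $B(y,\rho/C)$. Hence the maximum $\rho^n|u(y)|^\ep$ is at most $C\int_{B(x,r)}|u|^\ep$. This bounds $u$ in $B(x,r/2)$, and \eqref{c1a} then bounds $Du(x)$.

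\medskip

Our harmonic functions will live in $\R^{n+1}$, where we write $X=(x,s)$ for points, $\BB(X,r)$ for balls, and $\BB_r:=\BB(0,r)$. If $h$ is bounded and harmonic in $\BB_r$, its expansion in homogeneous harmonic polynomials gives $\|h\|_{L^2(\BB_\rho)}^2=\sum_k c_k\rho^{2k+n+1}$ for $\rho\le r$, with $c_k\ge0$. By the Cauchy--Schwarz inequality, we obtain the classical convexity property
\begin{equation}\label{convex}
\|h\|_{L^2(\BB_{\theta r})}^2\le\|h\|_{L^2(\BB_r)}\,\|h\|_{L^2(\BB_{\theta^2r})},\qquad 0<\theta<1.
\end{equation}

The next proposition says that a function which is almost harmonic in the viscosity sense is close to a harmonic function, at a power rate.

\begin{prop}\label{approx}
Let $\mu>0$, and let $V\in C^1(\overline\BB_1)$ satisfy $|V|+|DV|\le1$. Suppose that
\[
\Delta\Phi(X)\ge-\mu\big(1+|D^2\Phi(X)|\big)^2
\]
whenever $\Phi$ is smooth and $V-\Phi$ or $-V-\Phi$ has a local maximum at $X\in\BB_1$. Then the harmonic function $h$ with $h=V$ on $\partial\BB_1$ satisfies $|V-h|\le C\mu^{1/9}$ in $\BB_1$, where $C=C(n)$.
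\end{prop}

\begin{proof}
Let $Z\in\partial\BB_1$. For $X\in\partial\BB_1$ we have $|X-Z|^2=2(1-X\cdot Z)$, and so
\[
(h(X)-V(Z))^2\le2(1-X\cdot Z).
\]
The left side is subharmonic in $X$ and the right side is harmonic, so this holds throughout $\BB_1$. Taking $Z=X/|X|$, we find for $0<t<1$ that
\[
|V-h|\le t^2+\sqrt2\,t\le3t\quad\text{in }\overline\BB_1\setminus\BB_{1-t^2}.
\]
Since $|h|\le1$, we also have $|D^2h|\le Ct^{-4}$ in $\BB_{1-t^2}$. Let $\Phi:=h+t(4-|X|^2)$. If $V-\Phi$ is positive somewhere, then its maximum is attained in $\BB_{1-t^2}$, and at that point
\[
2(n+1)t=-\Delta\Phi\le C_0\,\mu\,t^{-8},\qquad C_0=C_0(n).
\]
This is false for $t:=(C_0\mu)^{1/9}$. Thus $V-h\le4t$, and likewise $h-V\le4t$. If this value of $t$ is not less than $1$, the bound $|V-h|\le4t$ is trivial.
\end{proof}

\section{The strong unique continuation property}

The proof has four steps. The first applies Proposition~\ref{approx} to solutions of \eqref{Feq}. The second shows that $u$ vanishes near any zero of infinite order. The last two show that if $u$ vanishes in a ball, then it vanishes of infinite order on the boundary of that ball.

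\begin{proof}[Proof of Theorem~\ref{main}]
Since $F$ grows at most linearly, the inequality in (F3) holds for all $\xi$, with a larger constant. Write $\ell(M,p,z)=\tr(AM)+b\cdot p+cz$. By (F1), $A$ is positive definite. A linear change of variables preserves the hypotheses, so we may assume that $A=I$.

\medskip

\noindent\emph{Step 1. Approximation by harmonic functions.}

\medskip

Fix any point of $\Omega$ and take it as the origin. Let $g$ solve $g''=(c-|b|^2/4)g$ with $g(0)=1$ and $g'(0)=0$, and set
\[
w(x,s):=\exp(b\cdot x/2)\,g(s),\qquad U(x,s):=w(x,s)\,u(x).
\]
The weight and the extra variable serve only to remove $b$ and $c$: for smooth $\varphi(x,s)$,
\begin{equation}\label{conj}
\Delta(w\varphi)=w\,\ell(D_x^2\varphi,D_x\varphi,\varphi)+2w_s\varphi_s+w\varphi_{ss}.
\end{equation}
Fix $r_0\le1/64$ so small that $U$ is defined and $w$ is positive on $\overline\BB_{r_0}$. The ball $\BB(X,\rho)$ contains $B(x,\rho/2)\times(s-\rho/2,s+\rho/2)$, so \eqref{mean} with exponent $2$ gives
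\begin{equation}\label{meanU}
|U(X)|+\rho|DU(X)|\le C\rho^{-(n+1)/2}\|U\|_{L^2(\BB(X,\rho))}\quad\text{if }\BB(X,\rho)\subseteq\BB_{r_0}.
\end{equation}

Suppose that a smooth function $\Psi=w\varphi$ touches $U$ from above at a point of $\BB_{r_0}$. Then $\varphi$ touches $u$ from above, so at that point $\varphi_s=0$, $\varphi_{ss}\ge0$ and $F(D^2_x\varphi,D_x\varphi,\varphi)\ge0$. By \eqref{conj} and (F3),
\[
\Delta\Psi\ge-C\big(|\Psi|+|D\Psi|+|D^2\Psi|\big)^{1+\sigma}
\]
there. The same holds, by the supersolution property, if $\Psi$ touches $-U$ from above.

Now let $r\le r_0$ and $m>0$, and assume that $|U|+r|DU|\le m$ in $\overline\BB_r$. The last inequality shows that $V(X):=U(rX)/m$ satisfies the hypotheses of Proposition~\ref{approx} with $\mu=C(m/r^2)^\sigma$. Hence there is a harmonic function $h$ such that
\begin{equation}\label{key}
|U-h|\le Cm\,(m/r^2)^{\kappa}\quad\text{in }\BB_r,\qquad\kappa:=\sigma/9.
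\end{equation}

\medskip

\noindent\emph{Step 2. The solution vanishes near any zero of infinite order.}

\medskip

Apply Step 1 at such a zero, and let $H(r):=\|U\|_{L^2(\BB_r)}$. By \eqref{van} and \eqref{mean},
\begin{equation}\label{decay}
H(r)=O(r^\beta)\quad\text{for every }\beta>0.
\end{equation}
Suppose, for a contradiction, that $H(r)>0$ for all $0<r\le r_0$.

We first transfer \eqref{convex} to $H$. Let $r\le r_0$, $0<\delta\le1/2$ and $\theta:=1-\delta$. By \eqref{meanU} with $\rho=\delta r$, we may apply \eqref{key} in $\BB_{\theta r}$ with $m=C(\delta r)^{-(n+3)/2}H(r)$. Since $\kappa\le1/9$, the numbers $h_i:=\|h\|_{L^2(\BB_{\theta^ir})}$ satisfy
\[
|h_i-H(\theta^ir)|\le C(\delta r)^{-n-2}H(r)^{1+\kappa},\qquad i=1,2,3.
\]
By \eqref{convex}, $2\tau h_2\le\tau^2h_1+h_3$ for every $\tau>0$. Taking $\tau=H(\theta^2r)/H(\theta r)\le1$, we get
\begin{equation}\label{three}
\frac{H(\theta^2r)^2}{H(\theta r)}\le H(\theta^3r)+C_1(\delta r)^{-n-2}H(r)^{1+\kappa},
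\end{equation}
with $C_1\ge1$ independent of $r$ and $\delta$.

Using \eqref{decay}, decrease $r_0$ so that $C_1H(r)^{\kappa/2}\le r^{n+3}$ for all $r\le r_0$, and define $\delta(r)\in(0,r]$ by $\delta(r)^{n+3}=H(r)^{\kappa/2}$. We claim that
\begin{equation}\label{halve}
H\big((1-\delta(r))^2r\big)\le\tfrac12H(r)\quad\text{for all }0<r\le r_0.
\end{equation}
Suppose that this fails for some $r$. Put $\delta:=\delta(r)$, $\theta:=1-\delta$, $a_k:=H(\theta^kr)$ and $\tau_k:=a_{k+1}/a_k\le1$. Then $\tau_0\tau_1>1/2$, so $\tau_0,\tau_1>1/2$. Moreover,
\[
C_1a_k^\kappa\le C_1a_k^{\kappa/2}a_0^{\kappa/2}\le(\delta\theta^kr)^{n+3}.
\]
Thus \eqref{three} at the radius $\theta^kr$, divided by $a_{k+2}$, yields
\[
\tau_{k+2}\ge\tau_{k+1}-\frac{\delta\theta^kr}{\tau_k\tau_{k+1}},\qquad k\ge0.
\]
If $\tau_0,\dots,\tau_{k+1}\ge1/4$, then summing these inequalities and using $\sum_{j\ge0}\delta\theta^j=1$ gives $\tau_{k+2}\ge\tau_1-16r\ge1/4$. By induction, $H(\theta^kr)\ge4^{-k}H(r)$ for all $k$. This contradicts \eqref{decay} as soon as $\theta^\beta<1/4$, and proves \eqref{halve}.

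Starting from $r_0$, define $r_{j+1}:=(1-\delta(r_j))^2r_j$. By \eqref{halve}, $H(r_j)\le2^{-j}H(r_0)$. Therefore $\sum_j\delta(r_j)<\infty$, and the radii $r_j$ decrease to a \emph{positive} limit. At this radius $H$ vanishes, which is the required contradiction.

\medskip

\noindent\emph{Step 3. If $u=0$ in a ball $B$ with $\overline B\subseteq\Omega$, then $|Du|=o(d)$ as $d\downarrow0$, where $d$ is the distance to $B$.}

\medskip

We may take $B=B(0,R)$. In a sufficiently thin shell $\{0<d<d_0\}$, the function $\psi:=d-d^{3/2}$ is positive and satisfies
\[
\Mp(D^2\psi)+\gamma|D\psi|\le-\tfrac34\lambda d^{-1/2}+(n-1)\Lambda/R+\gamma\le-1.
\]
The gradient of $u$ is bounded in the shell and vanishes on $\overline B$. Hence, for $K$ large and every unit vector $e$, the function $u_e-K\psi$ is nonpositive on the boundary of the shell, and by \eqref{der} it has no maximum inside. It follows that $|Du|\le Kd$ and $|u|\le Kd^2$ near $\overline B$. In particular,
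\[
k:=\limsup_{d(x)\downarrow0}\frac{|Du(x)|}{d(x)}<\infty.
\]

Suppose that $k>0$. Choose points $x_j=(R+d_j)\nu_j$, with $|\nu_j|=1$ and $d_j\downarrow0$, such that $\nu_j\to\nu$ and $Du(x_j)/d_j\to ke$ for some unit vectors $\nu$ and $e$. Set
\[
v_j(y):=d_j^{-1}u_e(R\nu_j+d_jy).
\]
By \eqref{c1a} and the bound $|u|\le Kd^2$, the $v_j$ are bounded in $C^\alpha$ on each fixed ball for large $j$. A subsequence converges locally uniformly in $\R^n$ to a function $v$ with
\[
|v(y)|\le k(y\cdot\nu)^+,\qquad v(\nu)=k.
\]
Rescaling \eqref{der} for the directions $\pm e$ and passing to the limit, we see that $\Mp(D^2v)\ge0$ and $\Mp(D^2(-v))\ge0$ in $\R^n$. The strong maximum principle, applied to $v-k\,y\cdot\nu$ in the half-space $\{y\cdot\nu>0\}$, now gives $v=k(y\cdot\nu)^+$. But then $\frac k2\,y\cdot\nu+(y\cdot\nu)^2$ touches $v$ from below at the origin, so that $0\le\Mp(-2\nu\otimes\nu)=-2\lambda$. This is absurd, and so $k=0$.

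\medskip

\noindent\emph{Step 4. Conclusion.}

\medskip

Let $W$ be the interior of $\{x\in\Omega:u(x)=0\}$, which is nonempty by Step 2. Suppose that $W\ne\Omega$. Since $\Omega$ is connected, it contains a point of $\partial W$. Take a point of $W$ sufficiently close to it, and let $B$ be the largest ball in $W$ with that center. Then $\overline B\subseteq\Omega$, and $\partial B$ contains a point outside $W$. We take this last point as the origin, and denote by $\nu$ the outer normal to $B$ there.

Define $U$ as in Step 1, and let $S(r):=\sup_{\BB_r}|U|$. We have $S(r)>0$ because $0\notin W$, and $S(r)=o(r^2)$ by Step 3. For small $r$, \eqref{meanU} gives $|U|+r|DU|\le CS(2r)$ in $\overline\BB_r$. The functions
\[
V_r(X):=U(rX)/S(2r)
\]
are therefore uniformly bounded and uniformly Lipschitz on $\overline\BB_1$. By \eqref{key}, they lie within $C(S(2r)/r^2)^\kappa=o(1)$ of harmonic functions. Any uniform limit of $V_r$ along a sequence $r\to0$ is thus harmonic in $\BB_1$. It vanishes where $x\cdot\nu<0$, and hence everywhere, by analyticity. The Arzel\`a--Ascoli theorem now shows that $V_r\to0$ uniformly, that is, $S(r)/S(2r)\to0$.

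Iterating over dyadic radii, we obtain $S(r)=O(r^\beta)$ for every $\beta>0$. So $u$ vanishes of infinite order at the origin, and Step 2 gives $0\in W$. This contradiction shows that $W=\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
S.~N. Armstrong and L.~Silvestre, \emph{Unique continuation for fully nonlinear elliptic equations}, Math. Res. Lett. \textbf{18} (2011), 921--926.

\bibitem{B}
A.~Banerjee, \emph{A note on the unique continuation property for fully nonlinear elliptic equations}, Commun. Pure Appl. Anal. \textbf{14} (2015), 623--626.

\bibitem{BG}
A.~Banerjee and N.~Garofalo, \emph{Space-like strong unique continuation for fully nonlinear parabolic equations}, preprint (2026), arXiv:2612.08587.

\bibitem{CC}
L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., vol.~43, Amer. Math. Soc., Providence, RI, 1995.

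\bibitem{CIL}
M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{FSV}
L.~Ferreri, L.~Spolaor and B.~Velichkov, \emph{Unique continuation for nonlinear variational problems}, preprint (2024), arXiv:2408.00405.

\bibitem{GL}
N.~Garofalo and F.-H. Lin, \emph{Unique continuation for elliptic operators: a geometric-variational approach}, Comm. Pure Appl. Math. \textbf{40} (1987), 347--366.

\bibitem{J}
C.~Jeznach, \emph{Elliptic unique continuation below the Lipschitz threshold}, preprint (2025), arXiv:2507.23614.

\bibitem{K}
N.~V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

\bibitem{P}
A.~Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.

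\bibitem{S}
O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{T}
N.~S. Trudinger, \emph{On regularity and existence of viscosity solutions of nonlinear second order, elliptic equations}, Partial differential equations and the calculus of variations, Vol.~II, Birkh\"auser, Boston, 1989, 939--957.

\end{thebibliography}

\end{document}
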